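\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\ep{\varepsilon}

\begin{document}

\title[Smoothed Bernoulli convolutions]{A short proof of the local limit theorem \\
for smoothed Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Bernoulli sums perturbed by a noise with an arbitrary density, we compute
the limit of the $L^2$-distance to the normal density. This gives an elementary
proof of a theorem of Bobkov and Marsiglietti, in every dimension and without
its moment and regularity assumptions.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

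\noindent
Let $S_n = X_1 + \dots + X_n$ be the simple symmetric random walk, with
independent steps $\pm 1$. Let $X$ be a random variable independent of the walk,
with density $p$ and characteristic function $f(t) = \E\,e^{itX}$.
The smoothed sums
$$
Z_n = \frac{X + S_n}{\sqrt{n}}
$$
have densities $p_n$, and their weak limit has the density
$\varphi(x) = \frac{1}{\sqrt{2\pi}}\,e^{-x^2/2}$. Whether $p_n$ itself approaches
$\varphi$ depends on the noise. Bobkov and Marsiglietti [B-M1, Theorem 1.1]
discovered that the condition
\begin{equation}\label{zeros1}
f(\pi k) = 0, \qquad k \in \Z \setminus \{0\},
\end{equation}
is necessary for the convergence in $L^2$, and that it is sufficient when
$\E\,|X| < \infty$ and $f' \in L^2$. We obtain both assertions from one formula,
which needs neither of these two hypotheses.

\begin{theorem}\label{main1}
For every density $p$,
\begin{equation}\label{limit1}
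\lim_{n \to \infty} \|p_n - \varphi\|_2^2 \, = \,
\frac{1}{2\sqrt{\pi}}\, \sum_{k \neq 0} |f(\pi k)|^2,
\end{equation}
the value $+\infty$ being allowed. In particular, $\|p_n - \varphi\|_2 \to 0$
if and only if \eqref{zeros1} holds.
\end{theorem}

As in [B-M1], the starting point is that, by the weak convergence, only the norms
$\|p_n\|_2$ have to be studied. In that paper they are handled on the Fourier side.
The frequency space is cut into infinitely many cells, which are estimated from
below for the necessity, and from above, through a weighted inequality for $f'$,
for the sufficiency. Here we simply square $p_n$ and integrate:
$$
\|p_n\|_2^2 \, = \, \frac{\sqrt{n}}{4^n}\,\sum_{m=-n}^n \binom{2n}{n+m}\,q(2m),
\qquad q(y) = \int_{-\infty}^\infty p(x+y)\,p(x)\,dx.
$$
All terms are non-negative, and the ratio $\binom{2n}{n+m}/\binom{2n}{n}$
increases to 1. The limit therefore follows from Wallis' formula and monotone
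convergence, with no error term to estimate, and Parseval's identity brings it
to the form \eqref{limit1}.

The ingredients are classical. Passing from two independent walks to one walk of
double length is a standard device. Condition \eqref{zeros1} is the well-known
criterion for the translates of $p$ by $2\Z$ to have a constant sum. It is used
in the theory of tilings (cf. [L]) and in approximation theory ([S-F]), where
series like the one in \eqref{limit1} describe $L^2$-errors ([B-U]). The sum
$\sum_m q(2m)$ also appears in [B-M1, Section 6]. There it serves to restate
\eqref{zeros1} under regularity assumptions, and does not enter the proof of the
limit theorem. For sufficiently regular $p$, the formula \eqref{limit1} agrees with the
pointwise asymptotics in [B-M1, Theorem 7.1].

For the uniform convergence, \eqref{zeros1} alone is not enough
(Remark \ref{example}). The following companion result is [B-M1, Theorem 1.2].
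It too has a short proof by comparison of norms.

\begin{theorem}\label{unif1}
If $\E\,|X| < \infty$, $f' \in L^1$, and \eqref{zeros1} holds, then the densities
$p_n$ may be chosen continuous, and they tend to $\varphi$ uniformly on $\R$.
\end{theorem}

Both theorems are proved directly in $\R^d$: Theorem \ref{main1} in Section 2,
and Theorem \ref{unif1} in Section 3. The two proofs are independent of each other,
and neither uses a result of [B-M1].

\section{{\bf Multidimensional form of Theorem \ref{main1}}}

\noindent
From now on, the independent steps $X_n$ are uniform on $\{-1,1\}^d$, and $X$ is
a random vector in $\R^d$, independent of them, with
$f(t) = \E\,e^{i\langle t,X\rangle}$. We define $S_n$ and $Z_n$ as before and put
$\varphi(x) = (2\pi)^{-d/2} e^{-|x|^2/2}$. Sums and integrals of non-negative
quantities take values in $[0,\infty]$, and $0 \cdot \infty = 0$.

\begin{theorem}\label{main}
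If $X$ has a density $p$, then the densities $p_n$ of $Z_n$ satisfy
\begin{equation}\label{limit}
\lim_{n \to \infty} \|p_n - \varphi\|_2^2 \, = \,
(4\pi)^{-d/2} \sum_{k \in \Z^d \setminus \{0\}} |f(\pi k)|^2.
\end{equation}
For an arbitrary random vector $X$, the sums $Z_n$ have densities with
$\|p_n - \varphi\|_2 \to 0$ if and only if
\begin{equation}\label{zeros}
f(\pi k) = 0, \qquad k \in \Z^d \setminus \{0\}.
\end{equation}
\end{theorem}

This contains [B-M1, Theorem 2.1], whose sufficiency part assumes in addition that
$\E\,|X|$ and $\int |f(t)|\,|f'(t)|\,\|t\|^{1-d}\,dt$ are finite. Here and below,
$f' = \nabla f$ and $\|t\| = {\rm dist}(t,\pi\Z^d)$.

We first record Parseval's identity in the form that we need.

\begin{lemma}\label{parseval}
If $X$ has a density $p$, and $q(y) = \int_{\R^d} p(x+y)\,p(x)\,dx$, then
$$
\sum_{m \in \Z^d} q(2m) \, = \, 2^{-d} \sum_{k \in \Z^d} |f(\pi k)|^2.
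$$
\end{lemma}

\begin{proof}[{\bf Proof}]
Put $P(x) = \sum_{m \in \Z^d} p(x+2m)$ and $K = [0,2)^d$. Since the cubes $K + 2m$
partition $\R^d$, the periodic function $P$ is integrable on $K$, and
$$
f(\pi k) = \int_K e^{i\pi\langle k,x\rangle} P(x)\,dx, \qquad
\sum_{m \in \Z^d} q(2m) = \int_{\R^d} P(x)\,p(x)\,dx = \int_K P(x)^2\,dx.
$$
So the claim is Parseval's identity for $P$. If $P \notin L^2(K)$, both sides are
infinite, because an integrable function with square summable Fourier coefficients
lies in $L^2(K)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $X$ have a density $p$, so that $p_n(x) = n^{d/2}\,\E\,p(x\sqrt{n} - S_n)$.
If $S_n'$ is an independent copy of $S_n$, then, by symmetry, $S_n' - S_n$ has the
law of $S_{2n}$. Hence
\begin{equation}\label{square}
\|p_n\|_2^2 \, = \, n^{d/2}\,\E \int_{\R^d} p(y - S_n)\,p(y - S_n')\,dy
\, = \, n^{d/2} \sum_{m \in \Z^d} \P\{S_{2n} = 2m\}\,q(2m).
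\end{equation}
The coordinates of $S_{2n}$ are independent, and each takes the value $2l$,
$l \in \Z$, with probability $4^{-n}\binom{2n}{n+l} = b_n r_n(l)$, where
$$
b_n = 4^{-n}\binom{2n}{n}, \qquad
r_n(l) = \prod_{j=1}^{|l|} \Big(1 - \frac{2j-1}{n+j}\Big)^+.
$$
As $n \to \infty$, we have $r_n(l) \uparrow 1$ for every $l$, while
$\sqrt{n}\,b_n \to \pi^{-1/2}$ by Wallis' formula. Thus, by \eqref{square} and
monotone convergence,
$$
\|p_n\|_2^2 \, = \, (\sqrt{n}\,b_n)^d \sum_{m \in \Z^d}
r_n(m_1) \cdots r_n(m_d)\,q(2m) \ \longrightarrow \
\pi^{-d/2} \sum_{m \in \Z^d} q(2m).
$$
By Lemma \ref{parseval}, this limit equals
$(4\pi)^{-d/2} \sum_{k \in \Z^d} |f(\pi k)|^2$. Now write
$$
\|p_n - \varphi\|_2^2 \, = \, \|p_n\|_2^2 - 2\,\E\,\varphi(Z_n) + \|\varphi\|_2^2.
$$
The central limit theorem gives
$\E\,\varphi(Z_n) \to \|\varphi\|_2^2 = (4\pi)^{-d/2}$. In the limit, the last two
terms therefore cancel the contribution of $k=0$, and \eqref{limit} follows.

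The second assertion follows from \eqref{limit}, once we know that each of its two
conditions forces $X$ to have a density. Let $A \subset \R^d$ be a Borel set of
measure zero. If some $Z_n$ has a density, then
$\P\{X \in A\} \leq \P\{X + S_n \in A + \Z^d\} = 0$. If \eqref{zeros} holds, then
the law of $X$ modulo $2\Z^d$ has the Fourier coefficients of the uniform law on $K$,
and hence is uniform. So $\P\{X \in A\} \leq \P\{X \in A + 2\Z^d\} = 0$.
\end{proof}

\begin{remark}
By Lemma \ref{parseval}, for every density, \eqref{zeros} is equivalent to
$\sum_m q(2m) = 2^{-d}$. Thus Corollaries 6.3--6.4 of [B-M1] also hold without their
regularity assumptions.
\end{remark}

\section{{\bf Multidimensional form of Theorem \ref{unif1}}}

\noindent
In the same setting, we turn to [B-M1, Theorem 3.1]. We keep from the original proof
the Gaussian bound on the cosine and the integration of $f'$ along rays.
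The shortening comes from summing over the lattice first and comparing only
$L^1$-norms.

\begin{theorem}\label{unif}
Suppose that \eqref{zeros} holds, $\E\,|X| < \infty$, and
\begin{equation}\label{grad}
\int_{\R^d} |f'(t)|\,\|t\|^{1-d}\,dt < \infty.
\end{equation}
Then each $Z_n$ has a continuous density $p_n$, and $p_n \to \varphi$ uniformly
on $\R^d$.
\end{theorem}

\begin{proof}[{\bf Proof}]
The characteristic functions of $Z_n$ are
$f_n(t) = f(t/\sqrt{n})\,v(t/\sqrt{n})^n$, where $v(t) = \prod_j \cos t_j$.
They tend pointwise to $g(t) = e^{-|t|^2/2}$. It is enough to show that
\begin{equation}\label{norms}
\|f_n\|_1 < \infty \ \ \text{for all } n, \qquad
\limsup_{n \to \infty} \|f_n\|_1 \leq \|g\|_1.
\end{equation}
Indeed, Fatou's lemma applied to $|f_n| + g - |f_n - g| \geq 0$ then yields
$\|f_n - g\|_1 \to 0$ (the Riesz--Scheff\'e argument), and Fourier inversion gives
the theorem.

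On the cube $Q = [-\frac{\pi}{2},\frac{\pi}{2}]^d$ define
$$
F(t) = \sum_{k \in \Z^d} |f(t + \pi k)|, \qquad
G(t) = \sum_{k \in \Z^d} |f'(t + \pi k)|,
$$
and put $F = G = 0$ outside $Q$. Since $|v|$ is $\pi\Z^d$-periodic and $|v| \leq g$
on $Q$,
\begin{equation}\label{fold}
\|f_n\|_1 \, = \, n^{d/2} \int_Q F(t)\,|v(t)|^n\,dt \, \leq \,
\int_{\R^d} F(t/\sqrt{n})\,g(t)\,dt.
\end{equation}
We have $F(0) = 1$ by \eqref{zeros}, and $f \in C^1$ by the moment assumption.
Integrating each $f'(\cdot + \pi k)$ along the segment from $0$ to $r\theta \in Q$,
where $|\theta| = 1$ and $r>0$, we get
$F(r\theta) - 1 \leq \int_0^r G(s\theta)\,ds$. For $r\theta \notin Q$ this bound
is trivial. Integrate it over the unit sphere with respect to the surface measure
(the counting measure if $d=1$):
$$
\int_{|\theta| = 1} \big(F(r\theta) - 1\big)\,d\theta \, \leq \,
\int_{|t| \leq r} \frac{G(t)}{|t|^{d-1}}\,dt \, = \,
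\int_{\|t\| \leq r} \frac{|f'(t)|}{\|t\|^{d-1}}\,dt \, =: \, \ep(r).
$$
By \eqref{grad}, $\ep(r)$ is bounded and tends to zero as $r \to 0$. In polar
coordinates, \eqref{fold} now gives
$$
\|f_n\|_1 \, \leq \, \|g\|_1 +
\int_0^\infty \ep(r/\sqrt{n})\,r^{d-1} e^{-r^2/2}\,dr,
$$
and \eqref{norms} follows by dominated convergence.
\end{proof}

\begin{remark}\label{example}
Some hypothesis beyond \eqref{zeros} is needed here. Let $d=1$, split $(0,2]$ into
the intervals $I_j = (2^{-j},2^{1-j}]$, $j \geq 0$, and let $X$ be uniform on
$B = \bigcup_j (I_j + 2j)$. Then $X$ has a bounded density and moments of all orders.
It is uniform modulo 2, so \eqref{zeros} holds. For even $n$ and $y \in I_j$, the
relation $y - S_n \in B$ forces $S_n = -2j$, which is impossible if $j > n/2$.
Hence $p_n$ vanishes on $I_j/\sqrt{n}$ for all large $j$, and
$\|p_n - \varphi\|_\infty \geq \varphi(0)$ for every even $n$.
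\end{remark}

\begin{remark}
For completeness, we recall how the standard dominated convergence argument gives
[B-M1, Theorem 1.3]. There the steps are arbitrary i.i.d. vectors with mean zero,
identity covariance and characteristic function $v$, and $f$ vanishes outside a ball
$|t| \leq T$. The conclusion of Theorem \ref{unif} holds as soon as
\begin{equation}\label{ball}
|v(t)| < 1 \quad \text{for } \ 0 < |t| \leq T.
\end{equation}
Indeed, $(1 - |v(t)|)/|t|^2$ tends to $\frac12$ at the origin, so by \eqref{ball}
and compactness it is at least some $c > 0$ on the ball. Hence
$|f_n(t)| \leq e^{-c|t|^2}$ on $\R^d$, and $\|f_n - g\|_1 \to 0$.

Condition \eqref{ball} holds for all small $T$, by the same limit at the origin.
It holds for every $T$ in the non-lattice case, understood as $|v(t)| < 1$ for all
$t \neq 0$. Finally, let
$\beta_3 = \sup_{|\theta|=1} \E\,|\langle X_1,\theta\rangle|^3$ be finite.
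Then $\beta_3 \geq 1$, and for $|t| \leq 1/\beta_3$ Taylor's formula gives
$|v(t)| \leq 1 - \frac12 |t|^2 + \frac16 \beta_3 |t|^3 \leq 1 - \frac13 |t|^2$.
So \eqref{ball} holds with $T = 1/\beta_3$.
\end{remark}

\end{document}
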